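\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Main Theorem}[section]
\newtheorem{proposition}[maintheorem]{Proposition}
\newtheorem{lemma}[maintheorem]{Lemma}
\newtheorem{corollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[maintheorem]{Definition}
\newtheorem{remark}[maintheorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^{*}}
\newcommand{\dbt}{\bar\partial_{b,t}^{*}}
\newcommand{\boxt}{\square_{b,t}}
\newcommand{\Ht}{\mathcal{H}_t}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}[1]{\langle|#1|\rangle_t}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of global regularity for $\db$]
{A short proof of global regularity for $\db$\\
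on weakly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

A CR submanifold $M\subset\C^N$ of real dimension $2n-1$ is of
hypersurface type when its complex tangent spaces have complex dimension
$n-1$, so that they miss exactly one tangent direction. Its tangential
Cauchy--Riemann complex is elliptic except along two opposite rays in
each cotangent space. If $M$ is compact and only weakly pseudoconvex,
there need be no subelliptic estimate, and one asks whether $\db$ has
closed range and whether it can be solved without loss of smoothness.
Kohn \cite{K73} settled the corresponding questions for $\bar\partial$ on
pseudoconvex domains by means of the weights $e^{-t|z|^2}$. Closed range
for $\db$ on boundaries is due to Shaw \cite{Sh}, Boas and Shaw
\cite{BS}, and Kohn \cite{K86}. Nicoara \cite{N} treated arbitrary
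codimension when $n\ge3$. The purpose of this paper is to give a short
proof of Nicoara's theorem.

The proof in \cite{N} builds a norm $\wt{\cdot}$ that carries the weight
$e^{-t|z|^2}$ near one of the two rays and $e^{t|z|^2}$ near the other.
Harrington and Raich \cite{HR}, Khanh and Raich \cite{KR}, and Coacalle
and Raich \cite{CR} extended the theorem to wider classes of manifolds.
They keep this microlocal construction and the sharp G{\aa}rding
inequality, and they obtain Sobolev regularity by elliptic
regularization. Baracco \cite{B} proved closed range in $L^2$, also for
$n=2$, by another route. He uses CR extension, the Harvey--Lawson theorem
and desingularization to fill $M$ with a complex manifold, and then
applies \cite{K86}. That argument does not address the weighted
operators.

We keep the two opposite weights and simplify the rest in three ways.
First, we write the norm as $\|W_tu\|$ for one invertible
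pseudodifferential operator $W_t$, and conjugate the complex by $W_t$.
Errors of negative order are compact, so their dependence on $t$ never
has to be examined. This removes the special covering, the cutoffs scaled
with $t$, and the computation of the weighted adjoint and energy form
\cite[Lemmas 4.2, 4.3, 4.8, 4.9]{N}, which \cite{HR} and \cite{CR} also
rely on. Second, we regard the weight as the curvature of a connection.
One commutator formula then treats all degrees in any orthonormal frame,
and the Levi term is handled by completing a square. Neither CR
plurisubharmonicity nor the sharp G{\aa}rding inequality is needed.
Third, one application of the Lax--Milgram lemma gives the regularity of
the harmonic forms, the Green operator and the solution operators
together, without regularization.

In the statement below, admissible norms are those of
Definition~\ref{adm}. They include the norms of \cite{N}. The adjoint
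$\dbt$, the Laplacian $\boxt$, the energy form $Q_{b,t}$, the harmonic
space $\Ht$ and the symbol $\perp$ all refer to $\wt{\cdot}$.

\begin{maintheorem}\label{main}
Let $M^{2n-1}\subset\C^N$, $n\ge3$, be a smooth, compact, orientable,
weakly pseudoconvex CR submanifold of hypersurface type, and let
$\wt{\cdot}$ be an admissible family of norms. For each $s\ge0$ there is
a number $T_s$ such that the following hold for $t\ge T_s$, for every
$p$, and for $1\le q\le n-2$.
\begin{enumerate}
\item[(i)] The operators $\db$ on $(p,q-1)$ forms, $\dbt$ on $(p,q+1)$
forms, and $\boxt$ on $(p,q)$ forms have closed range in $L^2$ and in
$H^s$.
\item[(ii)] For each $(p,q)$ form $\alpha\in H^s$ with $\alpha\perp\Ht$
there is a unique $(p,q)$ form $\varphi_t\perp\Ht$ in
$\Dom(\db)\cap\Dom(\dbs)$ such that
\[
Q_{b,t}(\varphi_t,\phi)=\wt{\alpha,\phi}
\qquad\text{for all }\phi\in\Dom(\db)\cap\Dom(\dbs).
\]
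Moreover, $\varphi_t\in H^s$.
\item[(iii)] If $\alpha\in H^s$ is a closed $(p,q)$ form and
$\alpha\perp\Ht$, then $\db u=\alpha$ has a solution $u\in H^s$.
\item[(iv)] If in addition $\alpha\in C^\infty$, then there is a solution
$u\in C^\infty$.
\item[(v)] The $\db$ cohomology groups with smooth, $H^s$ and $L^2$
coefficients are finite dimensional, and the inclusions induce
isomorphisms
\[
H^{p,q}_\infty(M,\db)\cong H^{p,q}_s(M,\db)\cong H^{p,q}_0(M,\db).
\]
\end{enumerate}
\end{maintheorem}

This is Main Theorem 1.1 of \cite{N}. As in the proof given there, the
threshold for $t$ depends on $s$. The condition $\alpha\perp\Ht$ in (iii)
and (iv) is left implicit in that statement, but it appears in
\cite[Corollary 5.5]{N} and in \cite{HR}. Every exact form satisfies it,
and it cannot be dropped (Remark~\ref{example}).

Several ingredients are borrowed. The separate treatment of the two rays
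goes back to \cite{K86}, and the weights are those of \cite{N}.
Lemma~\ref{local} is a Bochner--Kodaira form of the tangential basic
estimate of \cite{N,KPZ,KR}; compare also \cite[Proposition 3.1]{HR}.
Taking a microlocal square root of the transversal vector field is a
known device in the line of work that includes \cite{K02,KPZ}. Letting
$t$ absorb the commutators with Sobolev derivatives is the idea of
\cite{K73}. The passage to $C^\infty$ is the Mittag-Leffler argument of
\cite{K77}, arranged here so that no estimate for the Szeg\H{o}
projection is required.

Section~\ref{defs} fixes notation and lists the standard facts we use.
Section~\ref{curv} contains the local computation, and
Section~\ref{micro} derives the main estimate from it. The Main Theorem
is proved in Section~\ref{reg}. Section~\ref{app} is an appendix, in
which we check that the norms of \cite{N} are admissible.

\section{Definitions and Notation}\label{defs}

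We give $T^{1,0}M$ the metric induced from $\C^N$, with the
$\partial/\partial z_a$ orthonormal, and put $\lambda=|z|^2$. As in
\cite{N}, orientability and weak pseudoconvexity mean that there is a
global, purely imaginary vector field $T$, transversal to
$T^{1,0}M\oplus T^{0,1}M$, such that every local orthonormal frame
$L_1,\dots,L_{n-1}$ of $T^{1,0}M$ satisfies
\begin{equation}\label{levi}
[L_k,\bar L_j]=c_{kj}T \mod T^{1,0}M\oplus T^{0,1}M,
\qquad (c_{kj})\ge0 .
\end{equation}

Fix $p$, and call $q$ the \emph{degree} of a $(p,q)$ form. Operators act
on the direct sum of all degrees, and $(\cdot,\cdot)$, $\|\cdot\|$ and
${}^*$ refer to the unweighted $L^2$ product. Locally we write forms in
the orthonormal basis built from the coframe $\bar\omega_j$ dual to
$\bar L_j$ and from an orthonormal frame of $(p,0)$ forms. Vector fields
act on the coefficients. Exterior multiplication by $\bar\omega_j$ is
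then a constant matrix $e_j$, and
\begin{equation}\label{car}
\db=\sum_je_j\bar L_j+\text{a smooth matrix},\qquad
e_je_k^*+e_k^*e_j=\delta_{jk}.
\end{equation}
In degree $q$ we have $\sum e_je_j^*=q$ and $\sum e_j^*e_j=n-1-q$.

Let $D=\db+\dbs$. The square of its principal symbol is
$\sum|\xi(\bar L_j)|^2$ times the identity. So $D$ is elliptic off the
set $\Sigma$ of nonzero real covectors that annihilate $T^{1,0}M$. The
principal symbol $\tau$ of $T$ is real and does not vanish on $\Sigma$.
We put $\Sigma^\pm=\Sigma\cap\{\pm\tau>0\}$.

Besides the lemmas of Rellich and Lax--Milgram, we use three standard
facts.
\begin{enumerate}
\item[(a)] \emph{The symbol calculus} \cite[\S18.1]{H}. Let $\Psi^m$ be
the classical pseudodifferential operators of order $m$. They map $H^s$
to $H^{s-m}$. The principal symbol $\sigma$ respects products and
adjoints, can be prescribed arbitrarily, and vanishes exactly on
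$\Psi^{m-1}$. The inverse of an invertible elliptic operator is
pseudodifferential. We call an operator \emph{scalar} if it preserves
degrees and its principal symbol is a multiple of the identity. The
commutator of a scalar operator in $\Psi^m$ with any operator in
$\Psi^{m'}$ lies in $\Psi^{m+m'-1}$. Two operators are \emph{equal on}
an open conic set if their full symbols agree there modulo order
$-\infty$. This relation is preserved by products, adjoints and inverses.
\item[(b)] \emph{Powers} \cite{Se}. Let $\Lambda=(I+\Delta)^{1/2}$, where
$\Delta\ge0$ is the Laplacian of a degree-preserving unitary connection
on forms. Then $\Lambda^s\in\Psi^s$ is scalar for real $s$, and we take
$\|u\|_s=\|\Lambda^su\|$. If $F\in\Psi^0$ is scalar, positive and
invertible, then $F^{1/2}$ belongs to $\Psi^0$ and has principal symbol
$\sigma(F)^{1/2}$. This last statement is needed only in
Section~\ref{app}.
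\item[(c)] \emph{Friedrichs' lemma} \cite{F}. If $P$ is a first order
differential operator on $M$, then smooth forms are dense in
$\{u\in L^2:Pu\in L^2\}$ for the graph norm. In particular, the domains
of $\db$ and $\dbs$ may be understood in the sense of distributions.
\end{enumerate}

\begin{definition}\label{adm}
A family of inner products $\wt{u,v}=(W_tu,W_tv)$, $t\ge1$, is
\emph{admissible} if each $W_t\in\Psi^0$ is scalar, elliptic and
invertible, and if
\[
W_t=e^{\mp t\lambda/2}\quad\text{on }\Gamma^\pm
\]
for some open conic neighborhoods $\Gamma^\pm$ of $\Sigma^\pm$ that do
not depend on $t$.
\end{definition}

We shrink $\Gamma^\pm$ so that $\pm\tau>0$ there. For an example, choose
a scalar $\chi\in\Psi^0$ equal to $I$ near $\Sigma^+$ and to $0$ near
$\Sigma^-$, and take the positive definite operator
\[
W_t=\chi^*e^{-t\lambda/2}\chi+(I-\chi)^*e^{t\lambda/2}(I-\chi).
\]

Let $\dbt$ be the adjoint of $\db$ for $\wt{\cdot,\cdot}$, let
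$\boxt=\db\dbt+\dbt\db$ with its natural domain, and let
\[
Q_{b,t}(u,v)=\wt{\db u,\db v}+\wt{\dbt u,\dbt v}.
\]
The range of an operator $P$ in $H^s$ is $P(\Dom P\cap H^s)\cap H^s$. The
group $H_s^{p,q}(M,\db)$ consists of the closed forms in $H^s$ modulo the
range of $\db$ in $H^s$.

From now on $1\le q\le n-2$. We set
\[
V=\{u\in L^2\text{ of degree }q:\ Du\in L^2\}=\Dom(\db)\cap\Dom(\dbs)
\]
and $\Ht=\{u\in V:Q_{b,t}(u,u)=0\}$. To remove the weight from the inner
product, define
\[
d_t=W_t\db W_t^{-1},\qquad D_t=d_t+d_t^*.
\]
Since $W_t$ is scalar, $D_t-D\in\Psi^0$ and $W_tV=V$. Thus $V$ is a
Hilbert space for the graph norm of $D_t$, and smooth forms are dense in
it. The map $W_t$ is an automorphism of every $H^s$. It carries
$\wt{\cdot,\cdot}$ to $(\cdot,\cdot)$, and it carries $\db$, $\dbt$,
$\boxt$ to $d_t$, $d_t^*$, $D_t^2$. It also gives
$Q_{b,t}(u,v)=(D_tW_tu,D_tW_tv)$ on $V$.

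Constants written $C$ or $C_s$ are independent of $t$. Those written
$C_t$ or $C_{s,t}$ may depend on $t$ in any way.

\section{The Weight as Curvature}\label{curv}

For real $r$ consider the differential operator
\[
\cD_r=e^{-r\lambda/2}\,\db\,e^{r\lambda/2}
     +e^{r\lambda/2}\,\dbs\,e^{-r\lambda/2}.
\]
Definition~\ref{adm} gives
\begin{equation}\label{agree}
D_t=\cD_{\pm t}\quad\text{on }\Gamma^\pm .
\end{equation}
Let $\beta$ be the pullback to $M$ of
$\frac12(\bar\partial\lambda-\partial\lambda)$. Both $\beta$ and $T$ are
purely imaginary, so $g=\beta(T)$ is a real function. Let $U$ be an open
set whose closure lies in the domain of a frame. By \eqref{levi}, the
matrices
\[
\cL_+=\sum_{j,k}c_{kj}\,e_je_k^*,\qquad
\cL_-=\sum_{j,k}c_{kj}\,e_k^*e_j
\]
are positive semi-definite on $U$.

\begin{lemma}\label{local}
For all $t\ge0$ and all smooth $u$ of degree $q$ supported in $U$,
\[
t\|u\|^2+\re\big(\cL_\pm(\pm T+tg)u,u\big)
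\le2\|\cD_{\pm t}u\|^2+C\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\nabla_X=X+r\beta(X)$ for complex vector fields $X$ on $M$. Then
\[
[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+r\,d\beta(X,Y).
\]
Since $d\beta$ is the pullback of $\sum dz_a\wedge d\bar z_a$, we have
$d\beta(L_k,\bar L_j)=\delta_{jk}$. Let
$Z_j=\nabla_{\bar L_j}=e^{-r\lambda/2}\bar L_je^{r\lambda/2}$. Its
adjoint is $-\nabla_{L_j}$ plus a function independent of $r$. Hence, by
\eqref{levi},
\begin{equation}\label{comm}
[Z_j,Z_k^*]=r\delta_{jk}+c_{kj}(T+rg)
+\sum_l\big(a_{jk}^lZ_l+b_{jk}^lZ_l^*\big)+f_{jk},
\end{equation}
where the functions $a_{jk}^l$, $b_{jk}^l$, $f_{jk}$ are independent of
$r$.

By \eqref{car}, the operator $\cD'=\sum(e_jZ_j+e_j^*Z_j^*)$ differs from
$\cD_r$ by a matrix independent of $r$. Therefore
$\|\cD'u\|^2\le2\|\cD_ru\|^2+C\|u\|^2$. The two halves of $\cD'u$ have
different degrees, so
\[
\|\cD'u\|^2=\sum_{j,k}\big((e_k^*e_jZ_k^*Z_j+e_je_k^*Z_jZ_k^*)u,u\big).
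\]
Eliminating either $e_k^*e_j$ or $e_je_k^*$ by \eqref{car} gives
\begin{align}
\|\cD'u\|^2
&=\sum_j\|Z_ju\|^2+\sum_{j,k}\big(e_je_k^*[Z_j,Z_k^*]u,u\big)
\label{plus}\\
&=\sum_j\|Z_j^*u\|^2-\sum_{j,k}\big(e_k^*e_j[Z_j,Z_k^*]u,u\big).
\label{minus}
\end{align}
Insert \eqref{comm} and take real parts, using \eqref{plus} when $r=t$
and \eqref{minus} when $r=-t$. The term $r\delta_{jk}$ contributes
$tq\|u\|^2$ or $t(n-1-q)\|u\|^2$, and both are at least $t\|u\|^2$. The
next term contributes $\re(\cL_\pm(\pm T+tg)u,u)$.

The remaining terms have the form $(aZ_lu,u)$, $(aZ_l^*u,u)$ or $(au,u)$,
with $a$ a smooth matrix independent of $r$. The commutators of $a^*$
with $Z_l$ and $Z_l^*$ are independent of $r$, so integration by parts
exchanges $Z_l$ and $Z_l^*$ in these terms at the cost of $C\|u\|^2$.
Their sum is therefore bounded in absolute value both by
$\sum\|Z_lu\|^2+C\|u\|^2$ and by $\sum\|Z_l^*u\|^2+C\|u\|^2$. The first
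sum in \eqref{plus} or \eqref{minus} absorbs it.
\end{proof}

\section{Microlocalization Result}\label{micro}

Here is the main estimate. It is proved at the end of the section.

\begin{proposition}\label{estimate}
For all $t\ge1$ and $u\in V$,
\begin{equation}\label{mainest}
t\|u\|^2\le C\|D_tu\|^2+C\|u\|^2+C_t\|u\|_{-1/2}^2 .
\end{equation}
\end{proposition}

Note that any $B\in\Psi^{-1}$, however it depends on $t$, satisfies
\begin{equation}\label{negl}
|(Bu,u)|+\|Bu\|^2\le C_t\|u\|_{-1/2}^2 .
\end{equation}

Let $\psi$ be a smooth real function on $T^*M\setminus0$, homogeneous of
degree $0$. Suppose it is supported in $\Gamma^+$ or in $\Gamma^-$, over
a compact subset of a set $U$ as in Section~\ref{curv}. Choose scalar
operators $\Pi\in\Psi^0$, $R\in\Psi^{1/2}$, $S\in\Psi^{-1/2}$,
independent of $t$, with
\[
\sigma(\Pi)=\psi,\qquad\sigma(R)=\psi|\tau|^{1/2},\qquad
\sigma(S)=\psi|\tau|^{-1/2}.
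\]
After multiplying them on the left by a cutoff function, we may assume
that their values are supported in $U$.

\begin{lemma}\label{piece}
For all $t\ge1$ and all smooth $u$ of degree $q$,
\[
t\|\Pi u\|^2\le C\|D_tu\|^2+C\|u\|^2+C_t\|u\|_{-1/2}^2 .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{local} to $\Pi u$, with the sign of the cone that
supports $\psi$. Write $\cL=\cL_\pm$ and $Y=R+\frac t2gS$. Then
\begin{align*}
\Pi^*\cL(\pm T+tg)\Pi-Y^*\cL Y
={}&\big(\pm\Pi^*\cL T\Pi-R^*\cL R\big)\\
&+t\big(\Pi^*g\cL\Pi-\tfrac12S^*g\cL R-\tfrac12R^*g\cL S\big)\\
&-\tfrac14t^2S^*g^2\cL S .
\end{align*}
The first bracket is independent of $t$. It lies in $\Psi^0$, because its
symbol of order $1$ is $\psi^2(\pm\tau-|\tau|)\cL=0$. The second bracket
lies in $\Psi^{-1}$, because its symbol of order $0$ vanishes. The last
term also lies in $\Psi^{-1}$. Since $\cL\ge0$, we obtain
\begin{equation}\label{square}
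\re\big(\cL(\pm T+tg)\Pi u,\Pi u\big)\ge-C\|u\|^2-C_t\|u\|_{-1/2}^2 .
\end{equation}

Next,
\[
\cD_{\pm t}\Pi=\Pi D_t+[D,\Pi]+[D_t-D,\Pi]+(\cD_{\pm t}-D_t)\Pi .
\]
Here $\Pi$ and $[D,\Pi]$ lie in $\Psi^0$ and are independent of $t$. The
third term lies in $\Psi^{-1}$ because $\Pi$ is scalar. So does the
fourth, because $\cD_{\pm t}-D_t\in\Psi^0$ vanishes on the support of
$\psi$ by \eqref{agree}. Thus
\[
\|\cD_{\pm t}\Pi u\|^2\le C\|D_tu\|^2+C\|u\|^2+C_t\|u\|_{-1/2}^2 .
\]
Together with \eqref{square} and Lemma~\ref{local}, this proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}]
By density we may take $u$ smooth. Since $\Sigma$ is compact modulo
dilations, there are finitely many functions $\psi_\nu$ as above with
$\sum\psi_\nu^2=1$ near $\Sigma$. Let $\Pi_\nu$ be the corresponding
operators. As $D$ is elliptic off $\Sigma$, there is $G\in\Psi^{-1}$ with
principal symbol $(1-\sum\psi_\nu^2)\,\sigma(D)^{-1}$. Then
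\[
I-\sum_\nu\Pi_\nu^*\Pi_\nu-GD_t\in\Psi^{-1}.
\]
Apply this operator to $u$ and pair with $tu$. By \eqref{negl},
\begin{align*}
t\|u\|^2
&\le t\sum_\nu\|\Pi_\nu u\|^2+t\|D_tu\|\,\|G^*u\|+C_t\|u\|_{-1/2}^2\\
&\le t\sum_\nu\|\Pi_\nu u\|^2+\|D_tu\|^2+C_t\|u\|_{-1/2}^2 .
\end{align*}
Now apply Lemma~\ref{piece} to each $\Pi_\nu$.
\end{proof}

\section{Existence and Regularity Results}\label{reg}

\begin{proposition}\label{sob}
For each $s\ge0$ there is $T_s$ with the following property. If
$t\ge T_s$, $u\in V$ and $D_t^2u\in H^s$, then $u$ and $D_tu$ belong to
$H^s$, and
\[
\|u\|_s+\|D_tu\|_s\le C_{s,t}\big(\|D_t^2u\|_s+\|u\|\big).
\]
\end{proposition}

\begin{proof}
Let $P=\Lambda^sD_t\Lambda^{-s}=D_t+B$, where
\[
B=[\Lambda^s,D]\Lambda^{-s}+[\Lambda^s,D_t-D]\Lambda^{-s}.
\]
The first summand lies in $\Psi^0$ and is independent of $t$. The second
lies in $\Psi^{-1}$. So for $v\in V$,
\begin{align*}
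\re(Pv,P^*v)
&\ge\tfrac12\|D_tv\|^2-2\|Bv\|^2-2\|B^*v\|^2\\
&\ge\tfrac12\|D_tv\|^2-C_s\|v\|^2-C_{s,t}\|v\|_{-1/2}^2 .
\end{align*}
By \eqref{mainest}, once $t$ exceeds some $T_s$ there is
$\kappa=\kappa(s,t)>0$ with
\[
\re(Pv,P^*v)\ge\tfrac14\|D_tv\|^2+2\|v\|^2-\kappa(\Lambda^{-1}v,v).
\]
Put $K=(\kappa\Lambda^{-1})^{s+1}$. This operator is positive and
injective, commutes with $\Lambda$, and maps $L^2$ into $H^s$. Since
$x\le1+x^{s+1}$ for $x\ge0$, we have $\kappa\Lambda^{-1}\le I+K$. Hence
the bounded form $(Pv,P^*\phi)+(Kv,\phi)$ is coercive on $V$.

Given $u$ as in the statement, let $f=(D_t^2+K)u\in H^s$. The
Lax--Milgram lemma provides $v\in V$ such that
\[
(Pv,P^*\phi)+(Kv,\phi)=(\Lambda^sf,\phi)\qquad(\phi\in V),
\]
and $\|v\|+\|Pv\|\le C_{s,t}\|f\|_s$. Since $P^2$ preserves degrees,
$(P^2+K)v=\Lambda^sf$ in the sense of distributions. So
$w=\Lambda^{-s}v$ satisfies
\[
(D_t^2+K)w=f,\qquad
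\|w\|_s+\|D_tw\|_s=\|v\|+\|Pv\|\le C_{s,t}\|f\|_s .
\]
It remains to see that $u=w$. The difference $y=u-w$ lies in $V$, and
$(D_ty,D_t\phi)+(Ky,\phi)=0$ for all smooth $\phi$. By density this also
holds for $\phi=y$. Then $(Ky,y)=0$, so $y=0$.
\end{proof}

We enlarge the thresholds so that they serve for all $p$ and $q$, and so
that $T_s\ge T_0\ge C+1$, where $C$ is the constant in \eqref{mainest}.

\begin{corollary}\label{hodge}
Let $t\ge T_s$. Then $\Ht$ is a finite dimensional subspace of $H^s$. Let
$\alpha\in L^2$ have degree $q$, and let $h$ be its orthogonal projection
onto $\Ht$. There is a unique $N_t\alpha\in V$ with $N_t\alpha\perp\Ht$
and
\[
Q_{b,t}(N_t\alpha,\phi)=\wt{\alpha-h,\phi}\qquad(\phi\in V).
\]
It belongs to $\Dom(\boxt)$, and
\begin{equation}\label{decomp}
\alpha=h+\db\dbt N_t\alpha+\dbt\db N_t\alpha .
\end{equation}
The last term vanishes if $\db\alpha=0$, and the middle term vanishes if
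$\dbt\alpha=0$. The operators $N_t$, $\db N_t$ and $\dbt N_t$ are bounded
on $H^s$.
\end{corollary}

\begin{proof}
After applying $W_t$, it suffices to prove the same statements for $d_t$,
the unweighted product, and $\mathcal H=\{u\in V:D_tu=0\}$. By
\eqref{mainest} and Rellich's lemma, a bounded sequence $u_j$ in $V$ with
$D_tu_j\to0$ has a subsequence that converges in $V$. Consequently
$\mathcal H$ is finite dimensional, and $\|u\|\le C_t\|D_tu\|$ on
$V\cap\mathcal H^\perp$. The Riesz representation theorem gives a unique
$\varphi\in V\cap\mathcal H^\perp$ with
\begin{equation}\label{weak}
(D_t\varphi,D_t\phi)=(\alpha-h,\phi)
\end{equation}
for $\phi\in V\cap\mathcal H^\perp$, and $\|\varphi\|\le C_t\|\alpha\|$.
Both sides vanish for $\phi\in\mathcal H$, so \eqref{weak} holds for all
$\phi\in V$. In particular $D_t^2\varphi=\alpha-h$.

Proposition~\ref{sob} shows that $\mathcal H\subset H^s$, whence
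$\|h\|_s\le C_{s,t}\|\alpha\|$. Applied to $\varphi$, it then gives
$\|\varphi\|_s+\|D_t\varphi\|_s\le C_{s,t}\|\alpha\|_s$ whenever
$\alpha\in H^s$. This bounds both $d_t\varphi$ and $d_t^*\varphi$, since
they have different degrees.

For $\phi\in\Dom(d_t)$ of degree $q$, let $\phi'$ be its projection onto
$(\ker d_t)^\perp$. Then $d_t\phi'=d_t\phi$, and $d_t^*\phi'=0$ because
$d_t^2=0$. So \eqref{weak} yields
$(d_t\varphi,d_t\phi)=(\alpha-h,\phi')$, which is at most
$\|\alpha\|\,\|\phi\|$ in absolute value. Hence $d_t^*d_t\varphi\in L^2$,
and therefore $d_td_t^*\varphi=\alpha-h-d_t^*d_t\varphi\in L^2$. This
proves the statement about the domain and \eqref{decomp}. The three terms
of \eqref{decomp} are mutually orthogonal. The last is orthogonal to
$\ker d_t$ and the middle one to $\ker d_t^*$, which gives the two
vanishing statements.
\end{proof}

Both assertions about smooth forms will follow from the next lemma.

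\begin{lemma}\label{ML}
Let $\cA_1\supset\cA_2\supset\cdots$, where $\cA_k$ is a nonempty closed
subset of $H^k$. Suppose that each element of $\cA_k$ is a limit in
$H^{k-1}$ of elements of $\cA_{k+1}$. Then the sets $\cA_k$ have a common
element, which is smooth.
\end{lemma}

\begin{proof}
Choose $u_k\in\cA_k$ successively so that
$\|u_{k+1}-u_k\|_{k-1}\le2^{-k}$. For each $j$, the sequence
$(u_k)_{k\ge j}$ lies in $\cA_j$ and is Cauchy in $H^j$. Its limit
therefore belongs to every $\cA_j$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (ii) is contained in Corollary~\ref{hodge}, and (iii) holds with
$u=\dbt N_t\alpha$.

For (i), let $E_s$ be the space of $\alpha\in H^s$ of degree $q$ with
$\alpha\perp\Ht$. The ranges in $H^s$ of $\db$, $\dbt$ and $\boxt$ are
contained in
\[
E_s\cap\ker\db,\qquad E_s\cap\ker\dbt,\qquad E_s,
\]
respectively. Equality holds, because Corollary~\ref{hodge} supplies the
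preimages $\dbt N_t\alpha$, $\db N_t\alpha$ and $N_t\alpha$ in $H^s$.
These three spaces are closed in $H^s$. Since $T_s\ge T_0$, the same is
true in $L^2$.

It follows that $\alpha\mapsto h$ identifies both $H_s^{p,q}(M,\db)$ and
$H_0^{p,q}(M,\db)$ with $\Ht$. So the natural map between them is an
isomorphism of finite dimensional spaces. It also follows that a closed
form is orthogonal to $\Ht$ exactly when it is exact in $L^2$. This
condition does not depend on $t\ge T_0$, so we are free to change $t$. In
the rest of the proof, when treating the index $k$ we take
$t\ge\max(T_{k-1},T_k,T_{k+1})$.

For (iv), let $\alpha$ be smooth and exact in $L^2$, and put
\[
\cA_k=\{u\in H^k:\db u=\alpha\}.
\]
This set is closed, and it is nonempty by (iii). Given $u\in\cA_k$, choose
smooth $u_j\to u$ in $H^k$. The forms $\alpha-\db u_j$ are smooth and
exact, and they tend to $0$ in $H^{k-1}$. As $\dbt N_t$ is bounded on
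$H^{k+1}$ and on $H^{k-1}$, the forms
\[
u_j+\dbt N_t(\alpha-\db u_j)
\]
belong to $\cA_{k+1}$ and tend to $u$ in $H^{k-1}$. Lemma~\ref{ML} gives
a smooth solution.

For (v), part (iv) says that $H_\infty^{p,q}(M,\db)\to H_0^{p,q}(M,\db)$
is injective. To prove that it is onto, fix a class in
$H_0^{p,q}(M,\db)$ and let $\cA_k$ be the set of its representatives in
$H^k$. This set is closed in $H^k$ by (i), and it contains the harmonic
representative $h\in\Ht\subset H^{k+1}$. By Corollary~\ref{hodge}, any
$\alpha\in\cA_k$ equals $h+\db u$ with $u\in H^k$. If $u_j\to u$ in $H^k$
with $u_j$ smooth, then $h+\db u_j$ belongs to $\cA_{k+1}$ and tends to
$\alpha$ in $H^{k-1}$. Lemma~\ref{ML} gives a smooth representative.
\end{proof}

\begin{remark}\label{example}
The cohomology can be nonzero, so (iii) and (iv) fail without the
condition $\alpha\perp\Ht$. Let $X\subset\mathbb P^{N-1}$ be an abelian
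variety of dimension $n-1$, and let $M=\{z:|z|=1,\ [z]\in X\}$. This is a
strictly pseudoconvex circle bundle over $X$. A nonzero translation
invariant $(0,1)$ form on $X$ is closed but not exact. Its pullback to
$M$ is closed. It is not exact either, since averaging a primitive over
the circles would give a primitive on $X$.
\end{remark}

\section{Nicoara's Norm}\label{app}

The norm defined in \cite[Section 4]{N} is
\begin{align*}
\wt{u}^2=\sum_\nu\Big(
&\|e^{-t\lambda/2}\tilde\zeta_\nu\Psi^+_{t,\nu}\zeta_\nu u\|^2
+\|\tilde\zeta_\nu\Psi^0_{t,\nu}\zeta_\nu u\|^2\\
&+\|e^{t\lambda/2}\tilde\zeta_\nu\Psi^-_{t,\nu}\zeta_\nu u\|^2\Big).
\end{align*}
The sum is finite and $\sum\zeta_\nu^2=1$. The cutoffs $\zeta_\nu$ and
$\tilde\zeta_\nu$ are supported in a chart with an orthonormal frame, and
$\tilde\zeta_\nu=1$ near the support of $\zeta_\nu$. The operators
$\Psi^\bullet_{t,\nu}$ act on coefficients as the Fourier multipliers
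$\psi^\bullet(\xi/(tA))$, where $A>0$ is a constant. The three functions
$\psi^\bullet$ are smooth, nonnegative, and homogeneous of degree $0$ for
$|\xi|\ge1$, and their squares add up to $1$. Finally, $\psi^\pm=1$ for
$|\xi|\ge1$ in the cone $\pm\xi_{2n-1}\ge\frac34|\xi'|$. The charts are
adapted to $T$ and to the complex tangent bundle, so that $\Sigma^\pm$
lies in the interior of this cone.

\begin{lemma}
This family of norms is admissible.
\end{lemma}

\begin{proof}
We have $\wt{u}^2=(F_tu,u)$, where $F_t\in\Psi^0$ is scalar and
nonnegative, with positive principal symbol. On a conic neighborhood
$\Gamma^\pm$ of $\Sigma^\pm$ that does not depend on $t$, each multiplier
$\Psi^\pm_{t,\nu}$ equals $I$ over its chart and the other two equal $0$.
Hence $F_t=\sum\zeta_\nu^2e^{\mp t\lambda}=e^{\mp t\lambda}$ on
$\Gamma^\pm$.

If $F_tu=0$, then
$\tilde\zeta_\nu(\Psi^+_{t,\nu}+\Psi^0_{t,\nu}+\Psi^-_{t,\nu})\zeta_\nu u=0$
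for every $\nu$. Pair this with $\zeta_\nu u$, using Lebesgue measure in
the chart. Since $\psi^++\psi^0+\psi^-\ge1$, Plancherel's theorem gives
$\zeta_\nu u=0$. So $F_t$ is injective. Being self-adjoint and elliptic,
it is invertible.

By fact (b) of Section~\ref{defs}, $W_t=F_t^{1/2}$ is a scalar, elliptic,
invertible element of $\Psi^0$, and $\wt{u}=\|W_tu\|$. Put
$\rho=e^{\mp t\lambda/2}$ and $E=W_t-\rho$. On $\Gamma^\pm$ the operator
$E$ has order at most $-1$ and satisfies $\rho E+E\rho+E^2=0$. If $E$ has
order at most $-k$ there, with $k\ge1$, then the symbol of order $-k$ of
this equation is $2\rho\,\sigma_{-k}(E)=0$. By induction $E=0$ on
$\Gamma^\pm$.
\end{proof}

\end{document}
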